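\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Brhat}{\widehat{\mathrm{Br}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\NS}{NS}
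\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title[Groups acting on transcendental lattices]{The groups acting on the transcendental lattices of K3 surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ we determine all groups by which automorphisms can act on the transcendental cohomology of a K3 surface of finite height in characteristic $p$.
The cyclic ones are described by a congruence condition. The others exist only for $p\le 11$, and they are the non-cyclic subgroups of nine explicit groups.
We also show that the characteristic polynomial of any algebraic correspondence on the transcendental cohomology is a power of an irreducible polynomial.
These results answer two questions of Matsumoto. The existence of Kulikov models is not assumed.
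\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface over an algebraically closed field $k$, and let $l$ be a prime invertible in $k$.
Write $T_l(X)$ for the orthogonal complement of the divisor classes in $H^2(X,\bQ_l)$, and
$\chi\colon\Aut(X)\to\GL(T_l(X))$ for the natural representation.
We ask which groups can be images under $\chi$.

In characteristic $0$ the answer is known.
The image is cyclic, and its order $N$ satisfies $\phi(N)\le 20$, where $\phi$ is Euler's function \cite{Nik1}.
Every such $N$ is the order of some $\chi(g)$ (see \cite{Kon}, \cite{MO}, \cite{Bay}).

In characteristic $p>0$ we may suppose that $X$ has finite height, since otherwise $T_l(X)=0$.
Now $\chi(g)$ is no longer determined by the action of $g$ on the $2$-forms, because its order can be divisible by $p$.
In his study of degenerations, Matsumoto proved for $p>2$ that the characteristic polynomial of $\chi(g)$ is a product of cyclotomic polynomials $\Phi_{m(g)p^{e_i}}$, where $m(g)$ is the order of $g$ on $H^0(X,\Omega^2)$ \cite[Lemma 2.4]{Mat}.
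He left two questions open. Can different factors appear? Which $p^{e}>1$ appear?
For the second he gave examples with $p^e=2,3,4,5,7,11$, leaving $8,9,13,16,17,19,25,27,32$ undecided \cite[Example 7.3]{Mat}.

We settle the whole problem.
Say that a group \emph{occurs in characteristic $p$} if it is isomorphic to a subgroup of $\Image\chi$ for some K3 surface of finite height in characteristic $p$.

\begin{thm}\label{thm:cyclic}
Let $p$ be any prime, and let $N=mp^e$ with $p\nmid m$.
Then $\bZ/N$ occurs in characteristic $p$ if and only if one of the following holds.

\textup{(a)} $\phi(N)\le 10$.

\textup{(b)} $\phi(N)\le 20$, and no power of $p$ is congruent to $-1$ modulo $m$.
\end{thm}

The orders divisible by $p$ are therefore the following, and there are none for $p\ge13$.
\begin{equation}\label{eq:table}
\begin{array}{ll}
\toprule
p & N\\
\midrule
2 & 2,4,6,8,10,12,14,16,18,20,22,24,28,30,42,60\\
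3 & 3,6,9,12,15,18,24,30,33,48,60,66\\
5 & 5,10,15,20,30,40,60\\
7 & 7,14,21,42\\
11 & 11,22\\
\bottomrule
\end{array}
\end{equation}
In particular, of the nine undecided prime powers exactly $8$, $9$ and $16$ appear.

For odd $p$, we write $\bZ/p^e\rtimes_s\bZ/M$ for the semidirect product in which $\bZ/M$ acts through a quotient of order $s$.

\begin{thm}\label{thm:noncyclic}
A non-cyclic group occurs in characteristic $p$ if and only if $p\le 11$ and it is a subgroup of one of the following groups.
\[
\begin{array}{ll}
\toprule
p & \text{groups}\\
\midrule
2 & \SL_2(\bF_3)\times\bZ/7\\
3 & \bZ/9\rtimes_2\bZ/4,\ \ \bZ/3\rtimes_2\bZ/16,\ \ \bZ/3\rtimes_2\bZ/32,\ \ \bZ/3\rtimes_2\bZ/44\\
5 & \bZ/5\rtimes_4\bZ/16,\ \ \bZ/5\rtimes_4\bZ/32\\
7 & \bZ/7\rtimes_6\bZ/36\\
11 & \bZ/11\rtimes_2\bZ/4\\
\bottomrule
\end{array}
\]
\end{thm}

All the groups in both theorems are realized over $\overline\bF_p$.
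The restrictions come from the next result, which answers the first question.
It replaces the irreducibility of the transcendental Hodge structure used over $\bC$ \cite{Zar}.

\begin{thm}\label{thm:irreducible}
Let $X$ be a K3 surface of finite height in any characteristic $p>0$, and let $\Gamma\in\CH^2(X\times X)_\bQ$.
Then the characteristic polynomial of $\Gamma$ on $T_l(X)$ is a power of an irreducible polynomial in $\bQ[x]$.
\end{thm}

For the Frobenius morphism over a finite field this is known (\cite{YY}, \cite{Tae}). We combine the slope argument used there with a monodromy argument.
It follows that $\Image\chi$ acts faithfully on the formal Brauer group, as Jang \cite{Jan} showed for odd $p$, and so lies in a $p$-adic division algebra.

To realize the cyclic groups we reduce K3 surfaces with complex multiplication modulo $p$.
Taelman \cite{Tae} used such reductions to realize zeta functions, assuming semistable reduction, and Ito \cite{Ito} removed the assumption for $p\ge7$ by means of elliptic fibrations.
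The small primes matter most here. We therefore prove a good reduction criterion for elliptic K3 surfaces that is valid for all $p$ (Proposition \ref{prop:good}; compare \cite{Mat15}).
The non-cyclic groups are realized by explicit equations in Section \ref{sec:examples}.

In Section \ref{sec:application} we sharpen Matsumoto's theorem on Kulikov models in equal characteristic and extend it to characteristic $2$.

\begin{rem}
We classify the subgroups of the groups $\Image\chi$. We do not decide which of them equal $\Image\chi$ for some $X$.
The automorphisms may have infinite order, so the problem differs from that of the finite orders of automorphisms, solved by Keum \cite{Keu} for $p\ge5$.
Nor do we prove the existence of Kulikov models in general.
\end{rem}

\section{Transcendental lattices and formal Brauer groups}

Throughout this section $k$ is algebraically closed of characteristic $p>0$, and $X$ has height $h<\infty$.
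Let $T_\crys(X)$ be the orthogonal complement of the divisor classes in $H^2_\crys(X)_\bQ$.

We use the following facts (\cite{AM}, \cite[II.7.2]{Ill79}).
The slopes of $H^2_\crys(X)_\bQ$ are $1-1/h$, $1$ and $1+1/h$.
The parts $H_{<1}$ and $H_{>1}$ of slope $1\mp1/h$ are simple isocrystals of rank $h$. They are dual to each other and lie in $T_\crys(X)$.
The formal Brauer group $\Brhat(X)$ has tangent space $H^2(X,\cO_X)$ and rational Dieudonn\'e module $H_{<1}$.
The algebra $D=\End(\Brhat(X))_\bQ$ is a division algebra over $\bQ_p$.

There is an idempotent $\pi\in\CH^2(X\times X)_\bQ$ that acts on $l$-adic and crystalline cohomology as the projector onto $T_l(X)$ and $T_\crys(X)$ \cite{KMP}.
Traces of correspondences on these two spaces are thus intersection numbers.
So the two characteristic polynomials of a correspondence agree and have rational coefficients.

We also use the Tate conjecture for K3 surfaces over finitely generated fields: the Galois invariants of $H^2(\bQ_l(1))$ are spanned by divisor classes (\cite{MP} for $p>2$; \cite{KM} and \cite{IIK} for $p=2$).

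\begin{proof}[Proof of Theorem \ref{thm:irreducible}]
Replace $\Gamma$ by $\pi\Gamma\pi$.
Suppose that its characteristic polynomial on $T_l(X)$ is $P_1P_2$, with $P_1,P_2\in\bQ[x]$ coprime and non-constant.
Choose $R_i\in\bQ[x]$ congruent to $1$ modulo $P_i$ and to $0$ modulo $P_{3-i}$, and put $e_i=R_i(\Gamma)\pi$.
Spread out $X$, $\pi$ and $\Gamma$ over a smooth connected variety $S$ over a finite field, in such a way that all fibers have finite height.
Then $V_i=e_iT_l(X)(1)$ is a nonzero representation of $\pi_1(S)$.
After passing to a finite \'etale cover of $S$, the Zariski closure $\mathbf G$ of the image of $\pi_1(S)$ in $\GL(V_1\oplus V_2)$ is connected.

Let $s\in S$ be a closed point with residue field $\bF_q$.
By the Cayley--Hamilton theorem, $e_1$ and $e_2$ act as orthogonal idempotents on both cohomologies of $X_s$.
The characteristic polynomial $Q_i$ of Frobenius on $e_iH^2(X_s)$ is computed by intersection numbers. So it is rational and is the same in both theories.
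The part of slope $<1$ of the geometric fiber is simple, hence is killed by one of the idempotents, say by $e_j$.
The roots of $Q_j$ have absolute value $q$, so they are permuted by $\alpha\mapsto q^2/\alpha$.
Since $Q_j$ has no slope $<1$, it then has no slope $>1$.
Thus each $\alpha/q$ is an algebraic integer whose conjugates have absolute value $1$. It is a root of unity of degree at most $22$.

There is therefore an integer $M>0$ such that every Frobenius element lies in one of the two closed subsets
\[
\{\gamma\in\mathbf G : (\gamma^M-1)^{22}=0\text{ on }V_i\},\qquad i=1,2.
\]
By the Chebotarev density theorem these subsets cover $\mathbf G$. As $\mathbf G$ is irreducible, one of them is all of $\mathbf G$.
The connected group $\mathbf G$ then acts unipotently on the corresponding $V_i$, and so fixes a nonzero vector in it.
By the Tate conjecture this vector lies in $\NS(X)\otimes\bQ_l$. This contradicts $V_i\subset T_l(X)(1)$.
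\end{proof}

\begin{prop}\label{prop:order}
Let $g\in\Aut(X)$. Then $\chi(g)$ has finite order. Write this order as $N=mp^e$ with $p\nmid m$.

\textup{(1)} The characteristic polynomial of $\chi(g)$ is a power of $\Phi_N$.

\textup{(2)} The order of $g$ on $\Brhat(X)$ is $N$, and $m(g)=m$.

\textup{(3)} $N$ satisfies \textup{(a)} or \textup{(b)} of Theorem \ref{thm:cyclic}.
\end{prop}

\begin{proof}
An automorphism of a smooth projective surface over a finite field has finite order on the largest stable subspace of $H^2(\bQ_l)$ orthogonal to a polarization \cite[Theorem 1.1]{ES}.
Specializing $(X,g)$ to a finite field, we see that $\chi(g)$ has finite order.
Theorem \ref{thm:irreducible} now shows that its characteristic polynomial is $\Phi_N^r$ for some $r\geq 1$. This is (1).

The image of $g$ in $D$ is a root of $\Phi_N^r$, hence of $\Phi_N$, so it has order $N$.
The action on the tangent space gives a homomorphism $\Aut(\Brhat(X))\to k^*$ with pro-$p$ kernel, and $k^*$ has no $p$-torsion.
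So $g$ has order $m$ on $H^2(X,\cO_X)$ and on its dual $H^0(X,\Omega^2)$. This is (2).

We have $r\phi(N)=\dim T_l(X)\le21$, so $\phi(N)\le20$.
Put $d=[\bQ_p(\zeta_N):\bQ_p]$.
The factorization of $\Phi_N$ over $\bQ_p$ decomposes $T_\crys(X)$ into subisocrystals $T_v$ of rank $rd$, indexed by the places $v\mid p$ of $\bQ(\zeta_N)$.
Since $g$ is an isometry, $T_v$ is dual to $T_{\bar v}$.
For some $v$ we thus have $H_{<1}\subset T_v$ and $H_{>1}\subset T_{\bar v}$.
Moreover $d\le h$, because $\bQ_p(\zeta_N)$ is a subfield of $D$.
If a power of $p$ is congruent to $-1$ modulo $m$, then complex conjugation lies in the decomposition group at $p$, so $v=\bar v$.
In this case $rd\ge2h\ge2d$. Hence $r\ge2$ and $\phi(N)\le10$.
\end{proof}

\begin{cor}\label{cor:division}
The group $\Image\chi$ is finite and is isomorphic to a subgroup of $D^*$.
\end{cor}

\begin{proof}
It is a linear group of bounded exponent in characteristic $0$, so it is finite by Burnside's theorem.
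By Proposition \ref{prop:order}(2), $\chi$ has the same kernel as the action on $\Brhat(X)$.
\end{proof}

\section{Good reduction of elliptic K3 surfaces}

Let $K$ be a finite extension of $\bQ_p$, with residue field $\bF_q$. We allow $p=2$ and $p=3$.
An algebraic number has \emph{weight} $w$ if all its conjugates have absolute value $q^{w/2}$.

\begin{prop}\label{prop:good}
Let $X$ be a K3 surface over $K$ such that $X_{\overline K}$ has an elliptic fibration with a section.
Suppose that the eigenvalues of a lift of the geometric Frobenius on $H^2(X_{\overline K},\bQ_l)$ all have weight $2$.
Then, after a finite extension of $K$, there is a smooth proper algebraic space over $\cO_K$ whose generic fiber is $X$ and whose special fiber is a K3 surface.
\end{prop}

The hypothesis is independent of the lift and survives finite extensions, since inertia acts quasi-unipotently.
We enlarge $K$ freely.

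Consider equations
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in H^0(\bP^1,\cO(2i)).
\]
They form an affine space $A$.
Each defines a surface in a $\bP^2$-bundle over $\bP^1$, with trivial dualizing sheaf and $H^1(\cO)=0$.
By a \emph{substitution} we mean a change of variables $x\mapsto x+r$, $y\mapsto y+sx+u$, where $s,r,u$ are forms of degrees $2,4,6$.
Let $\mathbf U$ be the group of substitutions.
An equation is \emph{minimal} at a point of $\bP^1$ if no substitution achieves $\ord a_i\ge i$ there for all $i$.

The next lemma is a form of semistable reduction in invariant theory (compare \cite{Mir}, \cite{Bur}).
Its proof uses invariants only in characteristic $0$.

\begin{lem}\label{lem:semistable}
The minimal Weierstrass model of $X$ has an equation over $\cO_K$ whose reduction satisfies the following condition over $\overline\bF_p$.

$(*)$ There is no point of $\bP^1$ at which a substitution achieves $\ord a_i>i$ for all $i$.
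\end{lem}

\begin{proof}
Let $a\in A(K)$ be an equation of the minimal Weierstrass model.
Over $K$, the space $A$ is the product of $\mathbf U$ and the space of pairs $(c_4,c_6)$ of forms of degrees $8$ and $12$.
By minimality there is no point with $\ord c_4\ge4$ and $\ord c_6\ge6$.
The Hilbert--Mumford criterion shows that the $\SL_2$-orbit of $(c_4,c_6)$ is closed and does not contain $0$.
So there is an $(\SL_2\ltimes\mathbf U)$-invariant polynomial $f$ with $f(a)\ne0$ that is homogeneous of positive degree for the scaling $a_i\mapsto c^ia_i$.

Let $\Omega$ be the orbit of $a$ under $\SL_2\ltimes\mathbf U$ and the scalings. It is closed in $\{f\ne0\}$.
By the maximum modulus principle, $|f|$ attains a maximum on the $\cO_{\overline K}$-points of the Zariski closure of $\Omega$.
This maximum is positive, so it is attained at a point $b\in\Omega$.

Suppose that the reduction of $b$ violates $(*)$.
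Apply an element of $(\SL_2\ltimes\mathbf U)(\cO_{\overline K})$ so that, in an affine coordinate $t$, the coefficient $b_{ij}$ of $t^j$ in $b_i$ lies in the maximal ideal whenever $j\le i$.
Take $\tau\in\overline K$ of sufficiently small positive valuation.
A diagonal element of $\SL_2$ replaces $b_{ij}$ by $\tau^{j-i}b_{ij}$, and now every coefficient lies in the maximal ideal.
A scaling with $|c|$ slightly larger than $1$ keeps the equation integral and increases $|f|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Let $W$ be the surface over $\cO_K$ given by Lemma \ref{lem:semistable}, and let $f\colon W_0\to\bP^1$ be its geometric special fiber.

Suppose that the generic fiber of $f$ is regular and that the equation of $W_0$ is minimal everywhere.
Then $W_0$ has only rational double points, whether $f$ is elliptic or quasi-elliptic (Tate's algorithm; see \cite[Chapter V, Section 5]{CD}).
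Its minimal resolution is a K3 surface, and Artin's simultaneous resolution \cite{Art} of $W$ is the required model.

We show that the two remaining cases are impossible.
In each, we first find a Frobenius eigenvalue of weight $\le1$ on $H^2(W_0,\bQ_l)$.

\emph{Case 1: the generic fiber is regular, but the equation is not minimal everywhere.}
At a non-minimal point $t=0$, make a substitution so that $a_i=t^ia_i'$, and let $E$ be the cubic with coefficients $a_i'(0)$.
If $E$ were cuspidal, a further substitution would violate $(*)$.
So $E$ is smooth or nodal. Hence $H^1(E,\bQ_l)\ne0$, and the generic fiber of $f$ is smooth.

Put $\cF=R^1f_*\bQ_l$, and let $j$ be the inclusion of the open set over which $f$ is smooth.
The map $\cF\to j_*j^*\cF$ is an isomorphism at the minimal points.
At a non-minimal point the two stalks are $0$ and $H^1(E,\bQ_l)$.
Summing over the non-minimal points, we get an exact sequence
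\[
H^0(\bP^1,j_*j^*\cF)\to\bigoplus H^1(E,\bQ_l)\to H^1(\bP^1,\cF).
\]
If there is only one such point, then the $a_i'$ define a rational elliptic surface, and the first term vanishes.
If there are several, then the first term injects into each summand.
Either way the first map is not surjective.
So $H^1(\bP^1,\cF)$, which is a subquotient of $H^2(W_0,\bQ_l)$, has an eigenvalue of weight $\le1$.

\emph{Case 2: the generic fiber is not regular.}
It is geometrically integral of arithmetic genus $1$, so its non-regular point is rational.
The closure of this point is a section disjoint from the zero section.
After a substitution we therefore have $a_3=a_4=a_6=0$.
The normalization of $W_0$ is a $\bP^1$-bundle over $\bP^1$.
In it, the preimage of the singular section is the curve $B\colon z^2+a_1z=a_2$, of arithmetic genus $1$.

If $B$ had a singular point other than a node, a substitution $y\mapsto y+sx$ would give $\ord a_1\ge2$ and $\ord a_2\ge3$ there, against $(*)$.
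So $B$ is reduced with at worst nodes, and $H^1(B,\bQ_l)\ne0$.
The normalization and the singular section have no $H^1$.
The Mayer--Vietoris sequence therefore embeds $H^1(B,\bQ_l)$, which has weights $\le 1$, into $H^2(W_0,\bQ_l)$.

\emph{Specialization.}
Let $\Phi$ be the complex of vanishing cycles of $\bQ_l$ on $W$, so that
\[
H^1(W_0,\Phi)\to H^2(W_0,\bQ_l)\to H^2(W_{\overline K},\bQ_l)
\]
is exact.
Since $W$ is a flat local complete intersection of relative dimension $2$, the complex $\Phi[2]$ is perverse \cite[Section 2]{Ill03}.
It is supported on the singular locus of $W_0$.

In Case 1 this locus is finite, so $H^1(W_0,\Phi)=0$.
In Case 2 it is a curve. Perversity shows that $H^1(W_0,\Phi)=H^0(W_0,\mathcal H^1\Phi)$ and that $\mathcal H^1\Phi$ has no sections with finite support.
Near a general point of the curve, $W$ is \'etale locally the product of $\bA^1$ and $\{uv=c\}$, with $c\in\cO_K$ nonzero.
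The stalk of $\mathcal H^1\Phi$ there is $\bQ_l(-1)$, up to a finite character. So $H^1(W_0,\Phi)$ has only weight $2$.

In both cases $H^2(W_{\overline K},\bQ_l)$ has an eigenvalue of weight $\le1$.
But it injects into $H^2(X_{\overline K},\bQ_l)$, as $W_{\overline K}$ has only rational double points.
This contradicts the hypothesis.
\end{proof}

\section{K3 surfaces with complex multiplication}

A projective complex K3 surface $X$, with transcendental lattice $T(X)$, has \emph{complex multiplication} by a CM field $E$ if $E$ is the algebra of Hodge endomorphisms of $T(X)_\bQ$ and $\dim_ET(X)_\bQ=1$.
For a lattice $T$, let $\ell(T)$ be the minimal number of generators of $T^\vee/T$.

\begin{lem}\label{lem:torelli}
Let $T$ be an even lattice of signature $(2,t)$ with $t\le18$.
Assume that $T$ is unimodular or that $\rank T+\ell(T)\le19$.
Give $T$ an irreducible Hodge structure of K3 type, and let $\zeta$ be a Hodge isometry of $T$.
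Then there are a projective K3 surface $X$ with $T(X)\cong T$, having an elliptic fibration with a section, and an automorphism of $X$ acting on $T(X)$ as $\zeta$.
\end{lem}

\begin{proof}
We use three results of Nikulin \cite[1.12.3, 1.13.5, 1.14.2]{Nik2}.
An even lattice of this signature with $\rank+\ell<22$ embeds primitively in the K3 lattice.
An even indefinite lattice with $\rank\ge\ell+3$ has a hyperbolic plane $U$ as a direct summand.
For such a lattice, every isometry of the discriminant form lifts to the lattice.

So $T$ embeds with orthogonal complement $S=U\oplus S'$, and $\zeta$ extends to an isometry of the K3 lattice. (In the unimodular case this is clear.)
By the surjectivity of the period map there is a K3 surface $X$ with $T(X)=T$ and $\NS(X)=S$.
The summand $U$ gives an elliptic fibration with a section.
Compose the extension of $\zeta$ with $-1_U\oplus1_{U^\perp}$, if necessary, and then with an element of the Weyl group, so that it preserves the ample cone.
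Its action on $T$ is unchanged, and the Torelli theorem applies.
\end{proof}

\begin{prop}\label{prop:CM}
Suppose that $N\ge3$ satisfies \textup{(a)} or \textup{(b)} of Theorem \ref{thm:cyclic}, and that $N\ne25,50$.
Then there is a complex K3 surface $X$ with the following properties.

\textup{(1)} It has an elliptic fibration with a section.

\textup{(2)} It has an automorphism whose eigenvalues on $T(X)$ are primitive $N$-th roots of unity.

\textup{(3)} It has complex multiplication by a field $E$ that has a prime $\fp\mid p$ with $\fp\ne\bar\fp$.
\end{prop}

\begin{proof}
Put $L=\bQ(\zeta_N)$. Let $F$ be its maximal real subfield, of degree $n=\phi(N)/2$. We write $\fD$ for differents.
Choose an odd prime $q\ne p$ with $q\equiv-1\pmod N$, and a prime $\lambda\mid q$ of $F$.
Then $\lambda$ has degree $1$ and is inert in $L$.

We will construct a Hermitian space $(V,\psi)$ over $L$ and an $\cO_L$-lattice $T\subset V$.
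We give $T$ the bilinear form $\Tr_{L/\bQ}\circ\psi$, and apply Lemma \ref{lem:torelli} with $\zeta=\zeta_N$.

\emph{The case $\phi(N)\le10$.}
A Hermitian plane over $L$ with prescribed localizations exists provided that the number of anisotropic places is finite and even.
Let $V$ be indefinite at one real place of $F$ and negative definite at the other $n-1$.
If $n$ is odd, let it be isotropic at every finite place.
If $n$ is even, let it be anisotropic at $\lambda$ and at no other finite place.

At an isotropic finite place, a hyperbolic basis $e,f$ gives the local lattice $\cO_Le\oplus\fD_L^{-1}f$, whose trace form is even and unimodular.
At $\lambda$, if $V$ is anisotropic there, use the lattice $\langle1,q\rangle$.
Modifying any global lattice at finitely many places in this way, we get an even lattice $T$ of signature $(2,4n-2)$.
It is unimodular for $n=1,3,5$, and $T^\vee/T\cong(\bZ/q)^2$ for $n=2,4$.

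Fix a place $v\mid p$ of $F$.
By weak approximation, choose a self-adjoint $L$-linear operator $\theta$ on $V$ whose characteristic polynomial is irreducible over $F$ and has real roots at every real place.
If $v$ does not split in $L$, we also require that $F_v(\theta)\cong L_v$.
This is a non-empty open condition at $v$: it holds for $\theta e=\alpha e$, $\theta f=\bar\alpha f$ with $\alpha\in L_v\setminus F_v$.
Then $E=L(\theta)$ is a CM field with real subfield $F(\theta)$, and the places of $F(\theta)$ above $v$ split in $E$.

\emph{The case $12\le\phi(N)\le20$.}
Here (b) holds, so the primes of $E=L$ above $p$ are moved by complex conjugation.
Take $V=L$ and $\psi(x,y)=\delta x\bar y$, where $\delta\in F^*$ is positive at exactly one real place.
Take for $T$ a fractional ideal $\fa$ with
\[
\delta\fa\bar\fa=\fc\,\fD_F^{-1}\cO_L,\qquad \fc=(1)\text{ or }\lambda.
\]
Then $T$ is even of signature $(2,2n-2)$, and $T^\vee/T\cong\cO_L/\fc\fD_{L/F}$.

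The ideal $\fa$ exists exactly when $\delta$ has valuation of the right parity at each inert prime.
So our conditions prescribe the norm residue symbols of $\delta$ at the real places and at the unramified finite places.
The only obstruction to finding $\delta$ is the product formula.

If the conductor of $L$ is a prime power, then $L/F$ is ramified at a finite place, and we can take $\fc=(1)$.
For the conductors $13$, $17$, $19$, $27$ and $32$, the pair $(\rank T,\ell(T))$ is $(12,1)$, $(16,1)$, $(18,1)$, $(18,1)$ and $(16,2)$ respectively.

Otherwise $\fD_{L/F}=(1)$, and exactly one of the two choices of $\fc$ satisfies the product formula.
Thus $\ell(T)\le2$, which suffices for $\phi(N)\le16$.
The only other case is $\phi(N)=20$, and there the right choice is $\fc=(1)$.
Indeed, let $\Psi$ be the minimal polynomial of $\zeta_N+\zeta_N^{-1}$. Then $\fD_F$ is generated by $\Psi'(\zeta_N+\zeta_N^{-1})$, which is negative at five real places, while $\delta$ is negative at nine; and $5+9$ is even.

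\emph{The Hodge structure.}
In both cases $\dim_EV=1$, and the adjoint involution on $E$ is complex conjugation.
So $V_\bR$ is an orthogonal sum of $E$-stable definite planes, exactly one of which is positive.
Take for $T^{2,0}$ an eigenline of $E$ in the complexification of that plane.
The rational vectors orthogonal to $T^{2,0}$ form a proper $E$-subspace, which is zero.
Hence the Hodge structure is irreducible. Its endomorphism algebra is a field \cite{Zar} containing $E$, so it equals $E$.
Now apply Lemma \ref{lem:torelli}.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
The condition is necessary by Proposition \ref{prop:order}(3).
For the converse we may assume $N\ge3$, since $\bZ/2\subset\bZ/4$.

If $N\ne25,50$, let $X$, the automorphism $g$, the field $E$ and the prime $\fp$ be as in Proposition \ref{prop:CM}.
If $N=25$ or $50$, then (b) forces $p\ne2,5$. In this case take the double plane
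\[
X\colon w^2=x^6+xy^5+yz^5,
\]
which is smooth over $\bZ[1/10]$.
The automorphism $(x,y,z,w)\mapsto(x,\zeta_{25}^{-5}y,\zeta_{25}z,-w)$ has order $50$ on the $2$-forms.
So $X$ has complex multiplication by $E=\bQ(\zeta_{25})$.
Let $g$ be a power of this automorphism of order $N$, and let $\fp$ be any prime of $E$ above $p$. By (b) we have $\fp\ne\bar\fp$.

The pair $(X,g)$ is defined over a number field $K\supset E$, which we take sufficiently large.
Put $U_E=\{u\in E^*:u\bar u=1\}$, regarded as a torus over $\bQ$.
By the main theorem of complex multiplication (\cite{Riz}; see also \cite{Tae}), the Galois action on $T(X)\otimes\bA_f(1)$ has values in $U_E(\bA_f)$.
Moreover, with a suitable normalization, the Artin symbol of a finite id\`ele $s$ of $K$ acts as $u\cdot\overline{s'}/s'$, where $s'=N_{K/E}(s)$ and $u\in U_E(\bQ)$.

Let $v$ be a place of $K$ above $\fp$, and let $s$ be a uniformizer at $v$.
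Then a lift of Frobenius at $v$ acts on $T(X)\otimes\bQ_l(1)$ as $u^{\pm1}$.
Since $u\bar u=1$, all Frobenius eigenvalues on $H^2(X_{\overline K},\bQ_l)$ have weight $2$.
After enlarging $K$, we conclude that $X$ reduces at $v$ to a K3 surface $X_0$. This follows from Proposition \ref{prop:good}, or from the explicit equation when $N=25,50$.

The Galois image is compact, so $u\overline{s'}/s'$ is a unit at $\fp$.
As $\fp\ne\bar\fp$, this gives $\ord_\fp u=\ord_\fp s'\ne0$.
Thus $H^2(X_0)$ has a slope different from $1$, and $X_0$ has finite height.

The automorphism $g$ specializes to an automorphism $g_0$ of $X_0$ \cite[Proposition 2.2]{MatE}.
The graph of $g$ specializes to the graph of $g_0$ plus components that dominate neither factor.
These components are products of curves, so they act as zero on $T_l(X_0)$.
Hence $g_0$ acts on the nonzero subspace $T_l(X_0)\subset T_l(X)$ in the same way as $g$, and $\chi(g_0)$ has order $N$.
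\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncyclic}]
The nine groups are realized in Section \ref{sec:examples}.
Conversely, let $G\subset\Image\chi$ be non-cyclic.
By Corollary \ref{cor:division} it is a finite subgroup of $D^*$.
Such groups were classified by Hewett \cite{Hew}; we include the short argument that we need.

The elements of $G$ congruent to $1$ modulo the maximal ideal of $\cO_D$ form a normal Sylow $p$-subgroup $P$ with cyclic quotient.
So $G=P\rtimes\langle y\rangle$, where $y$ has order prime to $p$.
Abelian subgroups of $G$ lie in fields and are cyclic. Hence $P$ is cyclic or generalized quaternion.
Let $s$ be the order of the action of $y$ on $P$, and let $m$ be the order of $y^s$.

Assume $p>2$. Then $P\cong\bZ/p^e$ with $e\ge1$, and $s>1$ divides $p-1$.
The subgroup $P\times\langle y^s\rangle$ is cyclic, so $mp^e$ appears in \eqref{eq:table}.
Let $q$ be the cardinality of the residue field of $\bQ_p(\zeta_m)$. We claim that $s$ is prime to $(q-1)/m$.

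Indeed, suppose that a prime $r$ divides both.
Then $y^s=\eta^r$ for a root of unity $\eta\in\bQ_p(y^s)$.
The element $y^{s/r}\eta^{-1}$ is an $r$-th root of unity in the field $\bQ_p(y)$, and it lies in $\bQ_p$ because $r\mid p-1$.
So $y^{s/r}\in\bQ_p(y^s)$ commutes with $P$, against the definition of $s$.

Checking \eqref{eq:table} against this condition leaves the following cases.
\begin{itemize}
\item $p^e=3$, $s=2$, $m\in\{2,8,16,22\}$; or $p^e=9$, $s=m=2$.
\item $p^e=5$, $s\in\{2,4\}$, $m\in\{4,8\}$.
\item $p^e=7$, $s\mid m\mid6$.
\item $p^e=11$, $s=m=2$.
\end{itemize}
In each case $G=\bZ/p^e\rtimes_s\bZ/ms$ is a subgroup of a listed group.

Assume $p=2$. If $P$ were cyclic, then $s=1$ and $G$ would be cyclic.
So $P$ is generalized quaternion, of order $2^{j+1}$ with $j\ge2$.
It generates the quaternion algebra $(-1,-1)$ over $\bQ_2(\zeta_{2^j}+\zeta_{2^j}^{-1})$.
Now $(-1,-1)$ splits over every extension of $\bQ_2$ of even degree, and $D$ has no zero divisors.
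Hence $j=2$. For the same reason $[\bQ_2(\zeta_m):\bQ_2]$ is odd, as $y^s$ centralizes $P$.
Since $4m$ appears in \eqref{eq:table}, we get $m=1$ or $7$.
Finally $s=1$ or $3$, so $G$ is $Q_8\times\bZ/m$ or $\SL_2(\bF_3)\times\bZ/m$.
\end{proof}

\section{Application: Kulikov models in equal characteristic}\label{sec:application}

Matsumoto's theorem \cite[Theorem 1.1]{Mat} restricts the type of a Kulikov model in terms of the action on $2$-forms, when the base field has characteristic different from $2$.
We can remove that assumption, and also take into account the wild automorphisms, which may act trivially on $2$-forms.

\begin{cor}
Let $K$ be a Henselian discrete valuation field of characteristic $p>0$, and let $X$ be a K3 surface over $K$ with a Kulikov model.
Let $g\in\Aut_K(X)$, and let $N$ be the order of $\chi(g)$.

\textup{(1)} If the special fiber is of Type II, then $N\in\{1,2,3,4,6\}$.

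\textup{(2)} If it is of Type III, then $N\in\{1,2\}$.

\noindent In both cases $m(g)$ divides $N$.
\end{cor}

\begin{proof}
The top graded piece of the weight filtration on $H^2(X_{\overline K},\bQ_l)$ has dimension $2$ in Type II and $1$ in Type III.
It is a quotient of $T_l(X_{\overline K})$, and the characteristic polynomial of $g$ on it lies in $\bZ[x]$ \cite[Section 3 and Proposition 4.3]{Mat}. These facts hold for all $p$.
In particular $T_l(X_{\overline K})\ne0$, so $X$ has finite height.
By Proposition \ref{prop:order}, this characteristic polynomial is a power of $\Phi_N$, and $m(g)$ divides $N$.
\end{proof}

\section{Examples}\label{sec:examples}

We realize the nine groups of Theorem \ref{thm:noncyclic} over $\overline\bF_p$.
Several of the surfaces appear, with cyclic groups, in \cite{DK}, \cite{Sch}, \cite{Keu} and \cite[Section 7]{Mat}.

\begin{example}[$p=2$]\label{ex:two}
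Let $X$ be the elliptic surface $y^2+y=x^3+t^7$.
The automorphism group $\SL_2(\bF_3)$ of the elliptic curve $y^2+y=x^3$ consists of the maps
\[
(x,y)\mapsto(ux+r,\ y+ur^2x+c),\qquad u\in\bF_4^*,\quad r\in\bF_4,\quad c^2+c=r^3.
\]
These preserve the polynomial $y^2+y+x^3$.
Together with $t\mapsto\zeta_7t$ they give an action of $G=\SL_2(\bF_3)\times\bZ/7$ on $X$.
Put $P=Q_8$ and $M=21$.
\end{example}

\begin{example}[$p>2$]\label{ex:odd}
In each row, let $X$ be the minimal smooth model of the given affine surface, and let $\zeta$ be a primitive $M$-th root of unity.
\[
\begin{array}{lllll}
\toprule
p & M & \text{equation} & \sigma(x,y,t) & \tau(x,y,t)\\
\midrule
3 & 4 & y^2=x^3-x+t^7-t^5 & (x-t^2-t,y,t+1) & (-x,\zeta y,-t)\\
3 & 16 & y^2=x^3-x+t^8 & (x+1,y,t) & (-x,\zeta^4y,\zeta t)\\
3 & 32 & y^2=t(x^3-x+t^8) & (x+1,y,t) & (-x,\zeta y,-\zeta^2t)\\
3 & 44 & y^2=x^3-x+t^{11} & (x+1,y,t) & (-x,\zeta^{11}y,\zeta^2t)\\
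5 & 16 & y^2=x^3+(t^5-t)x & (x,y,t+1) & (\zeta^2x,\zeta^3y,\zeta^4t)\\
5 & 32 & y^2=x^5+(t^5-t)x & (x,y,t+1) & (\zeta^2x,\zeta^5y,\zeta^8t)\\
7 & 36 & y^2=x^3+t^7-t & (x,y,t+1) & (\zeta^2x,\zeta^3y,\zeta^6t)\\
11 & 4 & y^2=x^3+x+t^{11}-t & (x,y,t+1) & (-x,\zeta y,-t)\\
\bottomrule
\end{array}
\]
In the first row, $\sigma$ preserves the equation because $t\mapsto t+1$ changes $t^7-t^5$ by $u^3-u$, where $u=t^2+t$.
There $\sigma^3(x,y,t)=(x+1,y,t)$, so $\sigma$ has order $9$, and $\tau\sigma\tau^{-1}=\sigma^{-1}$.

In every row $\tau$ has order $M$ and normalizes $P=\langle\sigma\rangle$.
The groups $G=\langle\sigma,\tau\rangle$ are those of Theorem \ref{thm:noncyclic}, in the order listed there.
\end{example}

\begin{prop}
In Examples \ref{ex:two} and \ref{ex:odd}, $X$ is a K3 surface of finite height, and $\chi$ is injective on $G$.
\end{prop}

\begin{proof}
For $(p,M)=(5,32)$, the surface is a double plane branched along a smooth quintic and a line meeting it transversally.
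For $(p,M)=(3,32)$, it has the Weierstrass equation $y^2=x^3-t^2x+t^{11}$.
This equation and the remaining ones satisfy $\deg a_i\le2i$, and they are minimal at every point of $\bP^1$, including $\infty$.
So all the surfaces are K3.
The $2$-form is $dx\wedge dt$ for $p=2$ and $dx\wedge dt/y$ otherwise.
From the formulas, $G/P\cong\bZ/M$ acts faithfully on it.

\emph{Finite height.}
On a supersingular K3 surface, $m(g)$ divides $p^a+1$ for some $a\ge1$ (\cite[Theorem 2.1]{Nyg}, and \cite[Remark 2.2]{Mat} for $p=2$).
If $M\ne4$, then $M$ divides no number $p^a+1$, so $X$ has finite height.

Suppose $M=4$. Then $X$ and $\sigma$ are defined over $\bF_p$.
The affine surface $Y$ in the table is open in $X$, and its complement is a connected and simply connected union of rational curves.
If $X$ were supersingular, every Frobenius eigenvalue on $H^*_c(Y)$ would thus be divisible by $p$.
The map $Y\to Y/P\cong\bA^2$ is an \'etale Galois cover.
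Let $\omega$ be the character of $P$ sending $\sigma$ to $\xi$, a root of unity of order $|P|$.
By the trace formula, it suffices to show that
\[
S=\sum_{z\in\bA^2(\bF_p)}\omega(\mathrm{Frob}_z)
\]
has valuation less than $1$, where the valuation of $p$ is $1$.
Put $\varpi=\xi-1$.

For $p=11$, the sum $S$ is the product of a quadratic Gauss sum, of valuation $1/2$, and of $\sum_{x\in\bF_{11}}(1+\varpi)^{-x^3-x}$.
Expand the latter in powers of $\varpi$.
For $j\le4$, the coefficient of $\varpi^j$ is congruent modulo $11$ to the sum over $\bF_{11}$ of a polynomial of degree $3j$.
It vanishes for $j\le3$. It does not vanish for $j=4$, since $(x^3+x)^4$ contains $4x^{10}$.
So $S$ has valuation $1/2+4/10<1$.

For $p=3$, the coordinates on $Y/P$ are $y$ and $v=t^3-t$.
The Frobenius element at $(y,v)$ is $\sigma^{j_v+3y^2}$, for integers $j_v\equiv v\pmod3$.
So $S$ is the product of a quadratic Gauss sum and of $\sum_{v\in\bF_3}(1+\varpi)^{j_v}$.
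The last sum is congruent to $\varpi^2$ modulo $\varpi^3$.
So $S$ has valuation $1/2+2/6<1$.

\emph{Injectivity.}
Let $P_0$ be the unique subgroup of order $p$ of $P$.
It is generated by the translation of one coordinate $z$ by $1$, and the equation is linear in $z^p-z$.
So $X/P_0$ is rational.
The operator $\sum_{\gamma\in P_0}\chi(\gamma)$ factors through the transcendental cohomology of a rational surface, and hence is zero.
As $T_l(X)\ne0$, the group $P_0$ acts non-trivially, and $\chi$ is injective on $P$.
By Proposition \ref{prop:order}(2), the kernel of $\chi$ on $G$ acts trivially on the $2$-forms, so it is contained in $P$. It is therefore trivial.
\end{proof}

\end{document}
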